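\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\law}{\stackrel{\mathcal D}{\longrightarrow}}

\begin{document}
\title{\bf A short proof of the central limit theorem\\ for Gaussian subordinated arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The central limit theorem of Bardet and Surgailis (2013) for functions of non-stationary arrays of Gaussian vectors is derived from Gaussian integration by parts and a two-point covariance inequality. All Hermite orders are treated together. No diagram formula, cumulants, multiple integrals or fourth moment theorem are needed, and all auxiliary bounds are proved. The argument also allows some of the original assumptions to be weakened.
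\end{abstract}

\section{Introduction}

This note gives a short proof of the central limit theorem (CLT) of Bardet and Surgailis (2013, Theorem 1) for sums
\[
S_n=n^{-1/2}\sum_{k=1}^n f_{k,n}(X_n(k)).
\]
Here $(X_n(k))$ is a non-stationary array of Gaussian vectors, the functions $f_{k,n}$ have Hermite rank at least $m$, and the $m$th powers of the correlations are summable. All three parts of that result are restated and proved as Theorem \ref{clt} of Section \ref{sec:clt}. The key estimate is Lemma \ref{key} of Section \ref{sec:mom}, a second moment bound for directional derivatives of $S_n$.

\medskip

The stationary case goes back to Breuer and Major (1983), Giraitis and Surgailis (1985) and, for vectors, Arcones (1994). These papers expand moments or cumulants of every order into diagrams. Bardet and Surgailis do the same, and control each connected diagram by a multilinear H\"older inequality.

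The simplest earlier approach we know of is the one in Nourdin (2012, Section 1) and Nourdin and Peccati (2012, Chapter 7); see Nourdin {\it et al.} (2011) for vectors and rates. It writes each Hermite component of $S_n$ as a multiple Wiener--It\^o integral and estimates the contractions of its kernel. It then applies the fourth moment theorem of Nualart and Peccati (2005) to each component, and joins the components by the theorem of Peccati and Tudor (2005). Much of the work lies inside these two theorems, whose proofs use the product formula for multiple integrals or the method of moments (for the latter, see Jones, 2026, Appendix B). These two routes are still the ones referred to in Mansanarez {\it et al.} (2026).

\medskip

The proof below integrates each summand of $\E[S_n\e^{\ii tS_n}]$ by parts until its Hermite polynomials have disappeared. This leaves a term linear in the derivatives of $S_n$, together with products of such derivatives. The point is that each derivative, and also the whole linear term, is again a sum of functions of the \emph{individual} vectors $X_n(j)$. So the inequality that bounds the variance of $S_n$ applies to them as well. It shows that the linear term is almost constant and, with the equivalence of moments of Gaussian polynomials, that the products are negligible. Products are never expanded into Hermite polynomials, and no multivariate limit theorem is required. Apart from textbook analysis and L\'evy's continuity theorem, only the basic properties of Hermite polynomials recalled in Section \ref{sec:mom} are taken for granted.

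\medskip

The closest earlier work is Nourdin and Nualart (2010, Theorem 3.1), from which we borrow the idea of repeated integration by parts followed by the chain rule. Their result is a criterion for multiple Skorohod integrals of a fixed order, in which the convergence of the linear term and the negligibility of the products are hypotheses. They check these for multiple integrals by means of contractions, and for weighted Hermite variations of fractional Brownian motion. Our contribution is the direct proof of both facts, for all orders at once, under the assumptions of Theorem \ref{clt}.

The other ingredients are known. Differential equations for the characteristic function were used by Tikhomirov (1980) and by Nualart and Ortiz-Latorre (2008). Lemmas \ref{cov} and \ref{hyp} and the truncation of Hermite expansions are classical. The elementary inequality in the proof of Lemma \ref{key} and the splitting in (\ref{split}) also appear in the usual contraction estimate, see Nourdin (2012, Section 1). The dominated convergence argument for the limit variance is a shortened form of that of Bardet and Surgailis. Their bound for off-diagonal sums and their Berry--Esseen bounds are separate results, which are neither used nor reproved here.

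\medskip

\noindent{\bf Notation.} A Gaussian vector is \emph{standardized} if it has mean zero and identity covariance. We fix $\nu\ge1$ and a standardized Gaussian vector $X$ in $\R^\nu$. The space $\LL^2$ consists of all $f:\R^\nu\to\R$ with $\|f\|^2:=\E f^2(X)<\infty$. For random variables, $\|\xi\|_p:=(\E|\xi|^p)^{1/p}$, and $\law$ means convergence in distribution as $n\to\infty$. Different occurrences of $C$ may denote different constants. We put $0^0:=1$.

\section{Moment bounds}\label{sec:mom}

The Hermite polynomials $H_\alpha$, $\alpha\in\Z_+^\nu$, are defined by
\[
\e^{s\cdot x-|s|^2/2}=\sum_\alpha H_\alpha(x)\frac{s^\alpha}{\alpha!},\qquad s,x\in\R^\nu .
\]
The degree of $H_\alpha$ is $|\alpha|=\alpha_1+\dots+\alpha_\nu$. These polynomials form an orthogonal basis of $\LL^2$, with $\|H_\alpha\|^2=\alpha!$ and $\partial_uH_\alpha=\alpha_uH_{\alpha-e_u}$, where $e_u$ is the $u$th unit vector.

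A function $f\in\LL^2$ has \emph{(Hermite) rank at least $a$} if it is orthogonal to all polynomials of degree less than $a$. Equivalently, its expansion involves only those $H_\alpha$ with $|\alpha|\ge a$. This property is invariant under orthogonal changes of variables. Differentiating a polynomial lowers its rank by at most one.

Let $X_1,\dots,X_n$ be standardized vectors in $\R^\nu$ whose joint law is Gaussian, possibly degenerate. Put
\[
R_{kj}:=\E X_kX_j^\intercal,\qquad \rho_{kj}:=\sup_{|x|=1}|R_{kj}x|,
\]
so that $\rho_{kj}=\rho_{jk}\le1$. On functions $G(x_1,\dots,x_n)$ of $n$ variables in $\R^\nu$, define
\[
D_k:=\sum_{j=1}^nR_{kj}\nabla_{x_j}.
\]
This is a vector $(D_{k,1},\dots,D_{k,\nu})$ of directional derivatives with constant coefficients, and we write $D_k^\alpha:=\prod_uD_{k,u}^{\alpha_u}$. Inside an expectation, $G$ and its derivatives are evaluated at $(X_1,\dots,X_n)$.

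If $G$ is smooth, and $G$ and each of its derivatives grow at most polynomially, then
\begin{equation}\label{ibp}
\E[H_\alpha(X_k)\,G]=\E[D_k^\alpha G].
\end{equation}
Indeed, weighting the probability measure by $\e^{s\cdot X_k-|s|^2/2}$ shifts the mean of each $X_j$ to $R_{jk}s$ and leaves the law Gaussian with the same covariances. Thus
\[
\E\big[\e^{s\cdot X_k-|s|^2/2}G\big]=\E\,G(X_1+R_{1k}s,\dots,X_n+R_{nk}s),
\]
and (\ref{ibp}) follows on applying $\partial_s^\alpha$ at $s=0$.

The next two lemmas are forms of Arcones' (1994) inequality and of Nelson's (1973) hypercontractivity. Their proofs are not new either. They are included to show that (\ref{ibp}) suffices for both.

\begin{lem}\label{cov}
If $f,g\in\LL^2$ have rank at least $a\ge0$, then
\[
|\E f(X_k)g(X_j)|\le\rho_{kj}^a\,\|f\|\,\|g\|.
\]
\end{lem}

\noindent{\it Proof.} By the singular value decomposition, after an orthogonal transformation of each of the two vectors we may assume that $R_{kj}$ is diagonal, with entries $\lambda_1,\dots,\lambda_\nu\in[0,\rho_{kj}]$. Two applications of (\ref{ibp}) give
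\[
\E H_\alpha(X_k)H_\beta(X_j)=\lambda^\alpha\,\E(\partial^\alpha H_\beta)(X_j)=\lambda^\alpha\,\E H_\alpha(X_j)H_\beta(X_j).
\]
So for $f=\sum c_\alpha H_\alpha$ and $g=\sum c'_\alpha H_\alpha$, the expectation in question equals $\sum_{|\alpha|\ge a}\lambda^\alpha\alpha!\,c_\alpha c'_\alpha$. Now use $\lambda^\alpha\le\rho_{kj}^a$ and the Cauchy--Schwarz inequality. \hfill$\Box$

\begin{lem}\label{hyp}
Let $F_1,\dots,F_\ell$, $\ell\le d$, be real polynomials of degree at most $d$ in a centered Gaussian vector of any dimension. Then, with $C$ depending only on $d$,
\[
\E|F_1\cdots F_\ell|\le C\,\|F_1\|_2\cdots\|F_\ell\|_2 .
\]
\end{lem}

\noindent{\it Proof.} We may assume that the vector is standardized. By H\"older's inequality, it suffices to show that $\|F\|_p\le C\|F\|_2$ for $p=2d$ and $\deg F\le d$. Such an $F$ is an orthogonal sum of $d+1$ polynomials of the form $\sum_{|\alpha|=q}c_\alpha H_\alpha$. It is therefore enough to prove that $\|F\|_p^2\le(p-1)^q\|F\|_2^2$ when $F$ itself has this form.

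We use induction on $q$, the case $q=0$ being trivial. By (\ref{ibp}) and $\partial_uH_\alpha=\alpha_uH_{\alpha-e_u}$, we have $\sum_u\E[\partial_uF\,\partial_uG]=q\,\E[FG]$ for every polynomial $G$. Take $G=F^{p-1}$, apply H\"older's inequality and the induction hypothesis for $\partial_uF$, and finally take $G=F$. This gives
\begin{align*}
q\|F\|_p^p&=(p-1)\sum_u\E[F^{p-2}(\partial_uF)^2]
\le(p-1)\|F\|_p^{p-2}\sum_u\|\partial_uF\|_p^2\\
&\le(p-1)^q\|F\|_p^{p-2}\sum_u\|\partial_uF\|_2^2
=q(p-1)^q\|F\|_p^{p-2}\|F\|_2^2,
\end{align*}
as required. \hfill$\Box$

\medskip

Now fix integers $1\le m\le d$. Let $f_1,\dots,f_n$ be polynomials of degree at most $d$ and rank at least $m$, and suppose that
\begin{equation}\label{QB}
\max_k\sum_{j=1}^n\rho_{kj}^m\le Q,\qquad \max_k\|f_k\|\le B.
\end{equation}
Put $S(x_1,\dots,x_n):=n^{-1/2}\sum_jf_j(x_j)$. By Jensen's inequality,
\begin{equation}\label{jensen}
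\frac1n\sum_j\rho_{kj}^b\le(Q/n)^{b/m},\qquad 1\le b\le m.
\end{equation}
Each differentiation $D_k$ costs the $j$th summand of $S$ at most one unit of rank, but gains a factor $\rho_{kj}$. The following lemma shows that the gain makes up for the loss.

\begin{lem}\label{key}
Let $1\le|\beta|\le d$ and $b:=\min(|\beta|,m)$. Then, with $C$ depending only on $\nu,m,d,Q,B$,
\[
\E(D_k^\beta S)^2\le\frac Cn\sum_{j=1}^n\rho_{kj}^b,\qquad 1\le k\le n.
\]
\end{lem}

\noindent{\it Proof.} We have
\begin{equation}\label{DS}
D_k^\beta S=n^{-1/2}\sum_jg_{kj}^\beta(x_j),\qquad g_{kj}^\beta:=(R_{kj}\nabla)^\beta f_j .
\end{equation}
The polynomial $g_{kj}^\beta$ is a sum of $\nu^{|\beta|}$ partial derivatives of $f_j$ of order $|\beta|$, each multiplied by $|\beta|$ entries of $R_{kj}$. Hence it has rank at least $m-b$. Since differentiation is bounded on the finite-dimensional space of polynomials on $\R^\nu$ of degree at most $d$,
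\begin{equation}\label{gnorm}
\|g_{kj}^\beta\|\le C\rho_{kj}^{|\beta|}\le C\rho_{kj}^b .
\end{equation}
Lemma \ref{cov} and the inequality $x^by^{m-b}\le x^m+y^m$ $(x,y\ge0)$ yield
\[
\E(D_k^\beta S)^2\le\frac Cn\sum_{j,l}\rho_{kj}^b\,\rho_{kl}^b\,\rho_{jl}^{m-b}
\le\frac Cn\sum_j\rho_{kj}^b\sum_l(\rho_{kl}^m+\rho_{jl}^m).
\]
The inner sum is at most $2Q$. \hfill$\Box$

\section{The CLT for triangular arrays}\label{sec:clt}

For each $n\ge1$, let $X_n(1),\dots,X_n(n)$ be jointly Gaussian standardized vectors in $\R^\nu$, with cross-covariances $r_n^{(p,q)}(j,k):=\E X_n^{(p)}(j)X_n^{(q)}(k)$. Fix an integer $m\ge1$. Each of the following conditions is understood to hold for all $1\le p,q\le\nu$:
\begin{gather}
\sup_n\max_{1\le k\le n}\sum_{j=1}^n|r_n^{(p,q)}(j,k)|^m<\infty,\label{A}\\
\lim_{K\to\infty}\sup_n\frac1n\sum_{\substack{1\le j,k\le n\\ |j-k|>K}}|r_n^{(p,q)}(j,k)|^m=0,\label{B}\\
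|r_n^{(p,q)}(j,k)|\le\theta(j-k)\ \text{ for all } n,j,k,\quad\text{where }\theta\ge0,\ \sum_{j\in\Z}\theta(j)^m<\infty.\label{C}
\end{gather}
The third condition implies the first two.

\begin{thm}[Bardet and Surgailis, 2013]\label{clt}
Let the functions $f_{k,n}\in\LL^2$, $1\le k\le n$, have rank at least $m$. Put $S_n:=n^{-1/2}\sum_{k=1}^nf_{k,n}(X_n(k))$ and $\sigma_n^2:=\E S_n^2$.
\begin{enumerate}
\item[(i)] Under (\ref{A}), $\sigma_n^2\le C\max_k\|f_{k,n}\|^2$, where $C$ depends neither on $n$ nor on the functions.

\item[(ii)] Suppose that (\ref{A}) and (\ref{B}) hold, and that
\begin{equation}\label{phi}
\max_{1\le k\le n}\|f_{k,n}-\phi_{k/n}\|\to0
\end{equation}
for some continuous map $\tau\mapsto\phi_\tau$ from $[0,1]$ to $\LL^2$. If $\sigma_n^2\to\sigma^2$, then $S_n\law\mathcal N(0,\sigma^2)$.

\item[(iii)] Suppose that (\ref{C}) and (\ref{phi}) hold. Suppose also that for each $\tau\in(0,1)$ there is a stationary $\R^\nu$-valued Gaussian process $(W_\tau(j))_{j\in\Z}$ such that, for every $J\ge1$,
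\begin{equation}\label{W}
\big(X_n([n\tau]+j)\big)_{|j|\le J}\law\big(W_\tau(j)\big)_{|j|\le J}.
\end{equation}
Then $\sigma_n^2\to\sigma^2$ and $S_n\law\mathcal N(0,\sigma^2)$, where
\begin{equation}\label{sigma}
\sigma^2=\int_0^1\sum_{j\in\Z}\E\big[\phi_\tau(W_\tau(0))\,\phi_\tau(W_\tau(j))\big]\,\dd\tau .
\end{equation}
\end{enumerate}
\end{thm}

The original statement assumes $\sup_\tau\|f_{[n\tau],n}-\phi_\tau\|\to0$, which gives (\ref{phi}) on taking $\tau=k/n$. It also assumes $\sigma^2>0$ in (ii), which will not be needed.

We first treat polynomials, by an inequality valid for each fixed $n$.

\begin{prop}\label{poly}
Let $X_k$, $f_k$ and $S$ be as in Lemma \ref{key}. Put $v:=\E S^2$ and
\begin{equation}\label{Delta}
\Delta_n:=n^{-1/m}+\sum_{b=1}^{m-1}n^{b/m-2}\sum_{k,j=1}^n\rho_{kj}^b .
\end{equation}
Then, with $C$ depending only on $\nu,m,d,Q,B$,
\[
\big|\E\e^{\ii tS}-\e^{-vt^2/2}\big|\le C(1+|t|)^{d+1}\Delta_n^{1/2},\qquad t\in\R.
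\]
\end{prop}

\noindent{\it Proof of Proposition \ref{poly}.} Write $f_k=\sum_{m\le|\alpha|\le d}c_{k,\alpha}H_\alpha$, so that $|c_{k,\alpha}|\le B$. Let $\chi(t):=\E\e^{\ii tS}$. By (\ref{ibp}),
\[
\chi'(t)=\ii\,\E[S\e^{\ii tS}]=\ii\,n^{-1/2}\sum_{k,\alpha}c_{k,\alpha}\,\E\big[D_k^\alpha\e^{\ii tS}\big].
\]
By the chain and product rules, $D_k^\alpha\e^{\ii tS}$ is the sum of $\ii t\,\e^{\ii tS}D_k^\alpha S$ and at most $d!$ terms of the form
\begin{equation}\label{terms}
(\ii t)^\ell\,\e^{\ii tS}\prod_{h=1}^\ell D_k^{\beta_h}S,\qquad
2\le\ell\le d,\quad |\beta_h|\ge1,\quad \beta_1+\dots+\beta_\ell=\alpha .
\end{equation}
The list of tuples $(\beta_1,\dots,\beta_\ell)$ depends only on $\alpha$. Set
\[
V:=n^{-1/2}\sum_{k,\alpha}c_{k,\alpha}D_k^\alpha S,\qquad
T(\beta_1,\dots,\beta_\ell):=n^{-1/2}\sum_k\E\prod_{h=1}^\ell|D_k^{\beta_h}S| .
\]
The terms with a single factor contribute $-t\,\E[V\e^{\ii tS}]$ to $\chi'(t)$. Also $\E V=v$, by (\ref{ibp}) with $G=S$. Therefore $\varepsilon(t):=\chi'(t)+vt\chi(t)$ satisfies
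\begin{equation}\label{ode}
|\varepsilon(t)|\le|t|\,(\Var\,V)^{1/2}+C(1+|t|)^d\max T(\beta_1,\dots,\beta_\ell),
\end{equation}
where the maximum is over the tuples in (\ref{terms}) with $m\le|\alpha|\le d$.

Consider $V$ first. By (\ref{DS}),
\[
V=\frac1n\sum_jw_j(x_j),\qquad w_j:=\sum_{k,\alpha}c_{k,\alpha}\,g_{kj}^\alpha .
\]
Since $|\alpha|\ge m$, the bound (\ref{gnorm}) gives $\|w_j\|\le C\sum_k\rho_{kj}^m\le C$. Apply Lemma \ref{cov} with $a=1$ to the functions $w_j-\E w_j(X)$, and then (\ref{jensen}), to get
\[
\Var\,V\le\frac C{n^2}\sum_{j,l}\rho_{jl}\le Cn^{-1/m}\le C\Delta_n .
\]

Next, consider $T=T(\beta_1,\dots,\beta_\ell)$. Put $b_h:=\min(|\beta_h|,m)$. Then $b_h\ge1$, and $b_1+\dots+b_\ell\ge m$ because $|\alpha|\ge m$. Use Lemma \ref{hyp}, then Lemma \ref{key} for every factor, and then (\ref{jensen}) for the factors with $h\ge2$:
\[
T\le Cn^{1/2-(b_2+\dots+b_\ell)/(2m)}\cdot\frac1n\sum_k\Big(\frac1n\sum_j\rho_{kj}^{b_1}\Big)^{1/2}.
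\]
By the Cauchy--Schwarz inequality,
\[
T^2\le Cn^{1-(b_2+\dots+b_\ell)/m}\cdot\frac1{n^2}\sum_{k,j}\rho_{kj}^{b_1}.
\]
If $b_1<m$, the exponent $1-(b_2+\dots+b_\ell)/m$ is at most $b_1/m$, so $T^2\le C\Delta_n$. If $b_1=m$, this exponent is at most $1-1/m$, because $\ell\ge2$, and the double average is at most $Q/n$. So again $T^2\le Cn^{-1/m}\le C\Delta_n$.

Thus (\ref{ode}) gives $|\varepsilon(t)|\le C(1+|t|)^d\Delta_n^{1/2}$. Since $\chi(0)=1$,
\[
\chi(t)-\e^{-vt^2/2}=\int_0^t\e^{-v(t^2-s^2)/2}\,\varepsilon(s)\,\dd s .
\]
The exponential in the integrand is at most one, and the proposition follows. \hfill$\Box$

\bigskip

\noindent{\it Proof of Theorem \ref{clt}.} We use the notation of Section \ref{sec:mom} with $X_k=X_n(k)$. Note that $\rho_{kj}\le\nu\max_{p,q}|r_n^{(p,q)}(k,j)|$. Hence (\ref{A}) gives the first bound in (\ref{QB}), with $Q$ independent of $n$.

\medskip

\noindent(i) By Lemma \ref{cov},
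\[
\sigma_n^2\le\frac1n\sum_{k,j}\rho_{kj}^m\,\|f_{k,n}\|\,\|f_{j,n}\|\le Q\max_k\|f_{k,n}\|^2 .
\]

\noindent(ii) By (\ref{B}), $\delta_K:=\sup_nn^{-1}\sum_{|k-j|>K}\rho_{kj}^m\to0$ as $K\to\infty$. Let $1\le b<m$. Using $\rho_{kj}\le1$ for $|k-j|\le K$, and Jensen's inequality for the remaining pairs, we obtain
\begin{equation}\label{split}
\frac1{n^2}\sum_{k,j}\rho_{kj}^b\le\frac{2K+1}n+\Big(\frac{\delta_K}n\Big)^{b/m}.
\end{equation}
Multiply by $n^{b/m}$, let $n\to\infty$, and then let $K\to\infty$. This shows that $\Delta_n\to0$.

For $d\ge m$, let $\Pi_d$ be the orthogonal projection of $\LL^2$ onto the polynomials of degree at most $d$. The continuous functions $\tau\mapsto\|\phi_\tau-\Pi_d\phi_\tau\|$ decrease to zero as $d\to\infty$, and do so uniformly by Dini's theorem. Hence (\ref{phi}) implies
\begin{equation}\label{trunc}
\sup_{k,n}\|f_{k,n}\|<\infty,\qquad
\eta_d:=\limsup_{n\to\infty}\max_k\|f_{k,n}-\Pi_df_{k,n}\|\to0\quad(d\to\infty).
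\end{equation}
Define $S_{n,d}$ as $S_n$ with $\Pi_df_{k,n}$ in place of $f_{k,n}$, and let $\sigma_{n,d}:=\|S_{n,d}\|_2$. Both $\Pi_df_{k,n}$ and $f_{k,n}-\Pi_df_{k,n}$ have rank at least $m$. So for fixed $d$ and $t$, Proposition \ref{poly} and part (i) give
\[
\E\e^{\ii tS_{n,d}}-\e^{-\sigma_{n,d}^2t^2/2}\to0,\qquad
\limsup_{n\to\infty}\|S_n-S_{n,d}\|_2\le Q^{1/2}\eta_d .
\]
We have $|\sigma_n-\sigma_{n,d}|\le\|S_n-S_{n,d}\|_2$, and the functions $x\mapsto\e^{\ii tx}$ and $x\mapsto\e^{-x^2t^2/2}$ are $|t|$-Lipschitz. Therefore
\[
\limsup_{n\to\infty}\big|\E\e^{\ii tS_n}-\e^{-\sigma_n^2t^2/2}\big|\le2|t|\,Q^{1/2}\eta_d .
\]
Let $d\to\infty$. Since $\sigma_n^2\to\sigma^2$, L\'evy's continuity theorem proves (ii).

\medskip

\noindent(iii) In view of (ii), only the convergence of $\sigma_n^2$ has to be shown. For $\tau\in(0,1)$, put $k=[n\tau]+1$ and
\[
\gamma_n(\tau,j):=\E\big[f_{k,n}(X_n(k))\,f_{k+j,n}(X_n(k+j))\big]
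\]
if $1\le k+j\le n$, and $\gamma_n(\tau,j):=0$ otherwise. Then
\[
\sigma_n^2=\int_0^1\sum_{j\in\Z}\gamma_n(\tau,j)\,\dd\tau .
\]
By Lemma \ref{cov}, (\ref{C}) and (\ref{trunc}), $|\gamma_n(\tau,j)|\le C\theta(j)^m$. By dominated convergence, it suffices to prove that for fixed $\tau$ and $j$,
\begin{equation}\label{point}
\gamma_n(\tau,j)\to\E\big[\phi_\tau(W_\tau(0))\,\phi_\tau(W_\tau(j))\big].
\end{equation}

By (\ref{W}) and stationarity, $(X_n(k),X_n(k+j))\law(W_\tau(0),W_\tau(j))$. In particular, all four vectors have the law of $X$. By (\ref{phi}) and the continuity of $\phi$, both $f_{k,n}$ and $f_{k+j,n}$ tend to $\phi_\tau$ in $\LL^2$.

Given $\epsilon\in(0,1)$, choose a bounded continuous $\psi$ with $\|\psi-\phi_\tau\|\le\epsilon$, and replace all four functions in (\ref{point}) by $\psi$. By the Cauchy--Schwarz inequality, each side changes by at most $C\epsilon$ for large $n$. After the replacement, (\ref{point}) holds by the definition of convergence in distribution. As $\epsilon$ is arbitrary, (\ref{point}) follows, and the theorem is proved. \hfill$\Box$

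\begin{rem}{\rm
The proof of (ii) uses (\ref{B}) only to obtain $\Delta_n\to0$. This weaker condition does not depend on the ordering of the indices, and it holds automatically when $m=1$. Likewise, (\ref{phi}) is used only through (\ref{trunc}), which holds whenever all the $f_{k,n}$ lie in one compact subset of $\LL^2$. Part (ii) therefore remains true under these weaker assumptions.}
\end{rem}

\begin{rem}{\rm
Condition (\ref{B}) cannot simply be omitted when $m=2$. Take $\nu=1$, $f_{k,n}(x)=x^2-1$ and $X_n(k)=\sqrt{1-a_n}\,\xi_k+\sqrt{a_n}\,\xi_0$, where $a_n=n^{-1/2}$ and $\xi_0,\xi_1,\dots$ are independent $\mathcal N(0,1)$ variables. Then (\ref{A}) holds and $\sigma_n^2\to4$, but
\[
S_n=\frac{1-a_n}{\sqrt n}\sum_{k=1}^n(\xi_k^2-1)+(\xi_0^2-1)+o_{\mathrm P}(1)
\ \law\ \sqrt2\,\xi_1+\xi_0^2-1,
\]
which is not Gaussian. In this example $\Delta_n\to1$.}
\end{rem}

\begin{thebibliography}{99}

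\bibitem{Ar} Arcones, M.A. (1994) Limit theorems for nonlinear functionals of a stationary Gaussian sequence of vectors. {\em Ann. Probab.} {\bf 22}, 2242--2274.

\bibitem{BS} Bardet, J.-M. and Surgailis, D. (2013) Moment bounds and central limit theorems for Gaussian subordinated arrays. {\em J. Multivariate Anal.} {\bf 114}, 457--473. arXiv:1104.4732.

\bibitem{BM} Breuer, P. and Major, P. (1983) Central limit theorems for non-linear functionals of Gaussian fields. {\em J. Multivariate Anal.} {\bf 13}, 425--441.

\bibitem{GS} Giraitis, L. and Surgailis, D. (1985) CLT and other limit theorems for functionals of Gaussian processes. {\em Z. Wahrsch. verw. Gebiete} {\bf 70}, 191--212.

\bibitem{Jo} Jones, C. (2026) Regularity lemma for Gaussian polynomials. Preprint, arXiv:2610.16180.

\bibitem{MPZ} Mansanarez, P., Poly, G. and Zheng, G. (2026) Breuer--Major--Donsker invariance principle. Preprint, arXiv:2607.11469.

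\bibitem{Ne} Nelson, E. (1973) The free Markoff field. {\em J. Funct. Anal.} {\bf 12}, 211--227.

\bibitem{No} Nourdin, I. (2012) Lectures on Gaussian approximations with Malliavin calculus. arXiv:1203.4147.

\bibitem{NN} Nourdin, I. and Nualart, D. (2010) Central limit theorems for multiple Skorohod integrals. {\em J. Theoret. Probab.} {\bf 23}, 39--64. arXiv:0707.3448.

\bibitem{NPb} Nourdin, I. and Peccati, G. (2012) {\em Normal Approximations with Malliavin Calculus: From Stein's Method to Universality}. Cambridge University Press.

\bibitem{NPP} Nourdin, I., Peccati, G. and Podolskij, M. (2011) Quantitative Breuer--Major theorems. {\em Stochastic Process. Appl.} {\bf 121}, 793--812.

\bibitem{NO} Nualart, D. and Ortiz-Latorre, S. (2008) Central limit theorems for multiple stochastic integrals and Malliavin calculus. {\em Stochastic Process. Appl.} {\bf 118}, 614--628.

\bibitem{NP} Nualart, D. and Peccati, G. (2005) Central limit theorems for sequences of multiple stochastic integrals. {\em Ann. Probab.} {\bf 33}, 177--193.

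\bibitem{PT} Peccati, G. and Tudor, C.A. (2005) Gaussian limits for vector-valued multiple stochastic integrals. {\em S\'eminaire de Probabilit\'es XXXVIII}, Lecture Notes in Math. {\bf 1857}, 247--262.

\bibitem{Ti} Tikhomirov, A.N. (1980) On the convergence rate in the central limit theorem for weakly dependent random variables. {\em Theory Probab. Appl.} {\bf 25}, 790--809.

\end{thebibliography}
\end{document}
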